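\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Icosahedral cusp forms and positivity at $s=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70; 11F80; 22E55}

\begin{document}
\maketitle

\section*{\bf Abstract}

Ramakrishnan's theorem on s-icosahedral cusp forms on $\GL(2)$ over a number field says that such a form, if its central character is trivial, is tempered, of Galois type at infinity and rational over $\Q(\sqrt5)$. There is a version for any algebraic central character. We give a short proof which treats all places together. The symmetric cube condition forces a certain virtual representation to contain the trivial one with non-negative multiplicity at each place. The symmetric fifth power condition, through one functional equation evaluated at $s=0$, forces these multiplicities to add up to zero. The theorem is read off from the case of equality.

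\section*{\bf Introduction}

The binary icosahedral group has two irreducible representations $\rho,\rho'$ of dimension $2$. Their characters take values in $K=\Q(\sqrt5)$ and are exchanged by the non-trivial automorphism $\tau$ of $K$. They have the same symmetric cube, and $\sym^5(\rho)\simeq\sym^2(\rho')\otimes\rho$ (see \cite[\S1]{W}). Ramakrishnan's theorem \cite{Ra1} says that two cusp forms subject to these relations behave like a pair of icosahedral Galois representations, even when no Galois representation is known to be attached to them. This note gives a short proof.

Let $F$ be a number field. For a place $v$, let $\mathcal L_v$ be $W_{F_v}\times\SL(2,\C)$ if $v$ is finite, and $W_{F_v}$ if not. Let $\pi=\pi_\infty\otimes\pi_f$ and $\pi'$ be cusp forms on $\GL(2)/F$, that is, cuspidal automorphic representations of $\GL_2(\A_F)$. Denote their central characters by $\omega,\omega'$ and their local parameters by $\sigma_v,\sigma_v'$; these are semisimple $2$-dimensional representations of $\mathcal L_v$. Write $\Ad=\sym^2\otimes\det^{-1}$ and $A^4=\sym^4\otimes\det^{-2}$. Following \cite{Ra1}, we say that $\pi$ is {\it s-icosahedral} relative to $\pi'$ if:
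\begin{enumerate}
\item[(sI-1)] $\sym^m(\pi)$ is cuspidal for $m\le4$, i.e., $\pi$ is not solvable polyhedral;
\item[(sI-2)] $\sym^3(\pi)\simeq\sym^3(\pi')$;
\item[(sI-3)] $L(s,\pi;\sym^5)$ and $L(s,\Ad(\pi')\times\pi\otimes\omega^2)$ have the same Euler factors outside a finite set $S$ of places.
\end{enumerate}
We take $S$ to contain the archimedean places and those where $\pi$ or $\pi'$ ramifies.

\begin{thmA}[Ramakrishnan]
Let $\pi$ be s-icosahedral relative to $\pi'$, with $\omega$ algebraic.
\begin{enumerate}
\item[(a)] No local component of $\pi_f$ is of Steinberg type, and $\pi_f$ is algebraic.
\item[(b)] If $\omega$ has finite order, then $\pi_f$ is rational over a cyclotomic field and $\pi_\infty$ is of Galois type.
\item[(c)] $\pi$ is tempered at every place.
\item[(d)] Suppose that $\omega=\omega'=1$. Then
\begin{enumerate}
\item[(i)] $\Q(\pi_f)=K$;
\item[(ii)] $\pi'_f\simeq\pi_f^\tau$, and $\pi'$ is unique;
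\item[(iii)] $\pi'$ is s-icosahedral too, and $\pi'_\infty$ is of Galois type.
\end{enumerate}
\end{enumerate}
\end{thmA}

Here {\it Galois type} means that $\sigma_v$ is trivial on $\C^*$ at each archimedean $v$. If $\omega$ is not unitary, temperedness is understood up to a real power of $|\det|$. As in \cite{Ra1}, ${\rm Aut}(\C)$ acts on the $\pi_v$ through their parameters, and $\Q(\pi_f)$ is the fixed field of the stabilizer of $\pi_f$. By \cite{He2} this is the usual field of rationality of $\pi_f\otimes|\det|^{1/2}$, which is also a field of definition \cite[Prop.~3.1]{C}. To say that $\pi_f$ is {\it algebraic} is to say that $\Q(\pi_f)\subset\overline\Q$. We obtain the explicit bounds (3.1) for this field, and Remark 3.1 discusses its degree.

For $A\in\GL_2(\C)$ put $t(A)=\tr(A)^2/\det(A)$, and let $\varphi=(1+\sqrt5)/2$. Every part of Theorem A follows in a few lines from the next statement, whose five pairs correspond to the five conjugacy classes of $A_5$.

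\begin{propB}
Let $\pi$ be s-icosahedral relative to $\pi'$, with any central character. Then $\Ad(\pi)\not\simeq\Ad(\pi')$. For every place $v$ and every $g\in\mathcal L_v$, the pair $\bigl(t(\sigma_v(g)),\,t(\sigma'_v(g))\bigr)$ is one of
$$
(0,0),\quad(1,1),\quad(4,4),\quad(\varphi^2,\varphi^{-2}),\quad(\varphi^{-2},\varphi^2).
$$
\end{propB}

The argument in \cite{Ra1} first extends (sI-3) to the remaining $L$- and $\varepsilon$-factors, using highly ramified twists and stability. It then goes through the unramified, special, ramified principal series, supercuspidal and archimedean components in turn, and appeals to multiplicity one for $\SL(2)$ in part (d). We need none of these steps. Because the contributions of the bad places all have the same sign, they never have to be separated. Our inputs are the symmetric power lifts which already occur in (sI-1), and standard facts about cusp forms on $\GL(n)$ and their Rankin--Selberg $L$-functions. They are listed in section 2.

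Several of the ideas are borrowed. Comparing the functional equations of Euler products which agree almost everywhere is classical (see \cite[Th.~4.6]{DS}), and so is counting local invariants at $s=0$, in the case of Artin $L$-functions \cite[Ch.~I, \S3]{Tat}. Lemma 1.1 below, which we prove directly, is a condensed form of \cite[Lemma 1.1(B)]{Ra1}. The observation that $\pi'$ inherits (sI-1) is from \cite{Ra1, Ra2}. Non-negative polynomials in Hecke eigenvalues were used at $s=1$ by Sarnak \cite{Sa}, Brumley \cite{Br} and Booker \cite{Bo}. Booker's paper is the closest to this one. He uses the polynomial $(xy+1)x^2(x^2-1)(x^2-4)$, a relative of our $h$, to show that non-tempered primes are sparse, and then invokes Theorem A to deal with finitely many remaining places. What we add is the use of positivity at $s=0$, where it concerns averages over the local groups and controls exactly those places.

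\section{\bf A positivity forced by the symmetric cube}

Let $A,B\in\GL_2(\C)$, and write $t=t(A)$, $t'=t(B)$. If $r$ is the ratio of the eigenvalues of $A$, then $t=r+2+r^{-1}$, and
\begin{gather*}
\tr\Ad(A)=t-1,\qquad \tr A^4(A)=t^2-3t+1,\\
\tr\sym^5(A)=\tr(A)\det(A)^2\,(t-1)(t-3).
\end{gather*}
Consequently
\begin{equation}\label{five}
\begin{split}
\det(A)^2\tr\bigl(\Ad(B)\otimes A\bigr)&-\tr\sym^5(A)\\
&=\tr(A)\det(A)^2\,\bigl(t'-(t-2)^2\bigr).
\end{split}
\end{equation}
We will work with the function
$$
h(A,B)=t(t-1)\cdot\bigl(t'-(t-2)^2\bigr),
$$
which vanishes whenever \eqref{five} does.

\begin{lemma}\label{dich}
Suppose that $\sym^3(A)$ and $\sym^3(B)$ have the same characteristic polynomial. Then one of the following holds:
\begin{enumerate}
\item[(1)] $t'=t$, and $h=t(t-1)^2(4-t)$;
\item[(2)] $\{t,t'\}=\{\varphi^2,\varphi^{-2}\}$, and $h=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
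If $t'=t$, use $t-(t-2)^2=(t-1)(4-t)$. Suppose $t'\ne t$. Let $a,b$ be the eigenvalues of $A$ and $c,d$ those of $B$, and put $r=a/b$. The progression $c^3,c^2d,cd^2,d^3$ is a rearrangement of $a^3,a^2b,ab^2,b^3$, and in it the term $a^2b$ stands next to one of the other three. Hence $c/d$ is $r^{\pm1}$ or $r^{\pm2}$. Since $t'\neq t$ it is $r^{\pm2}$, so $t'=(t-2)^2$ and $h=0$. By symmetry $t=(t'-2)^2$. Subtracting and dividing by $t-t'$ gives $t+t'=3$. So $t$ and $t'$ are the two roots $\varphi^{\pm2}$ of $3-X=(X-2)^2$.
\end{proof}

Now let $\sigma,\sigma'$ be semisimple $2$-dimensional complex representations of a group $\Gamma$. We regard $t$, $t'$ and $h$ as functions on $\Gamma$ through $(\sigma,\sigma')$. Then $h$ is the character of the virtual representation
\begin{equation}\label{R}
R=\bigl(A^4(\sigma)+2\Ad(\sigma)+1\bigr)\otimes\bigl(\Ad(\sigma)+\Ad(\sigma')-A^4(\sigma)-1\bigr),
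\end{equation}
since the two factors have characters $t(t-1)$ and $t'-(t-2)^2$. Put $m(V)=\dim V^\Gamma$, and extend $m$ additively to virtual representations.

\begin{lemma}\label{pos}
Suppose that $\sym^3(\sigma)\simeq\sym^3(\sigma')$. Then $m(R)\ge0$. If $m(R)=0$, then $(t,t')$ takes on $\Gamma$ only the values listed in Proposition B.
\end{lemma}

\begin{proof}
We use Weyl's unitary trick. Let $G$ be the Zariski closure of the image of $\Gamma$ in $\GL_2(\C)\times\GL_2(\C)$. The hypothesis of Lemma \ref{dich} is a closed condition, so it holds on $G$. Having a faithful semisimple representation, $G$ is reductive, and so it has a Zariski dense compact subgroup $C$. The groups $\Gamma$, $G$ and $C$ have the same fixed vectors in every algebraic representation of $G$. Hence
$$
m(R)=\int_C h(A,B),
$$
for the Haar measure of mass $1$. On $C$ the eigenvalues have absolute value $1$, so $0\le t\le4$, and $h\ge0$ by Lemma \ref{dich}. Thus $m(R)\geq 0$. If $m(R)=0$, then $h$ vanishes on $C$ by continuity, and on $G$ by density. In case (1) of Lemma \ref{dich} this leaves only $t=0,1,4$.
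\end{proof}

\section{\bf The symmetric fifth power at all places}

We use the following known results. Parameters are those of the local Langlands correspondence \cite{HaT, He1}.

\begin{enumerate}
\item[(F1)] For a cusp form $\pi$ on $\GL(2)/F$ and $m\le4$, there is an isobaric automorphic representation $\sym^m(\pi)$ with parameter $\sym^m(\sigma_v)$ at every place $v$ \cite{GeJ, KSh1, K}. These are all cuspidal if and only if $\sym^3(\pi)$ is cuspidal and has no non-trivial quadratic self-twist \cite{KSh2}.

\item[(F2)] Let $\Pi_1,\Pi_2$ be unitary cusp forms on general linear groups over $F$, with parameters $\rho_{1,v},\rho_{2,v}$. The product over all places
$$
L(s,\Pi_1\times\Pi_2)=\prod_vL(s,\rho_{1,v}\otimes\rho_{2,v})
$$
continues meromorphically, and equals $L(1-s,\Pi_1^\vee\times\Pi_2^\vee)$ up to an entire factor without zeros. At $s=1$ it has a simple pole if $\Pi_2\simeq\Pi_1^\vee$, and is finite and non-zero otherwise. Cusp forms which agree at almost all places coincide. (See \cite{JPSS, JS, Sh} and the account in \cite{Co}.)

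\item[(F3)] A local component of a unitary cusp form on $\GL(n)/F$ is unitary and generic. Each irreducible summand of its parameter is therefore a tempered one twisted by $|\cdot|^e$, with $e$ real and $|e|<\frac12$. For $n=2$, a non-tempered parameter has the form $\mu|\cdot|^e\oplus\mu|\cdot|^{-e}$, with $\mu$ unitary and $e\ne0$ \cite{JS, Tad, V}.
\end{enumerate}

Let $\pi$ be s-icosahedral relative to $\pi'$. By (sI-2) we have $\omega^6=\omega'^6$, so twisting by a single real power of $|\det|$ makes both forms unitary. This changes neither the hypotheses nor the conclusions of this section, so we assume it done. By (F1), condition (sI-1) depends only on the symmetric cube, and so it holds for $\pi'$ as well. Hence
\begin{equation}\label{four}
1,\qquad\Ad(\pi),\qquad\Ad(\pi'),\qquad A^4(\pi)
\end{equation}
are selfdual unitary cusp forms, of degrees $1,3,3,5$.

\begin{lemma}\label{local}
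Let $V$ be the tensor product of the parameters at $v$ of two of the forms \eqref{four}, possibly equal. Then $L(s,V)$ is finite and non-zero at $s=1$, and $-{\rm ord}_{s=0}\,L(s,V)=m(V)$.
\end{lemma}

\begin{proof}
Both assertions are compatible with direct sums, and local factors have no zeros. By (sI-2), $\sigma_v$ is tempered if and only if $\sigma'_v$ is.

If both are tempered, then so is $V$. The $L$-factor of an irreducible tempered parameter is $1$, $(1-q_v^{-s-z})^{-1}$, $\Gamma_\R(s+z)$ or $\Gamma_\C(s+z)$, with ${\rm Re}(z)\ge0$. It is finite at $s=1$. At $s=0$ it has a simple pole if the parameter is trivial, and no pole otherwise.

If neither is tempered, the case $n=2$ of (F3) shows that the parameters of the forms \eqref{four} are sums of real powers $|\cdot|^e$. Applying (F3) to these forms gives $|e|<\frac12$. So $V$ is a sum of characters $|\cdot|^e$ with $-1<e<1$. Now $L(s,|\cdot|^e)=\zeta_v(s+e)$, and the only pole of the local zeta factor $\zeta_v$ on $(-1,\infty)$ is a simple one at $0$.
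\end{proof}

\begin{proof}[Proof of Proposition B]
Let $R_v$ be the virtual representation \eqref{R} of $\mathcal L_v$ formed from $\sigma_v$ and $\sigma'_v$, and put
$$
\Lambda(s)=\prod_vL(s,R_v).
$$
This is a product of integral powers of Rankin--Selberg $L$-functions of pairs of the selfdual forms \eqref{four}. By (F2) it is meromorphic, and has the same order at $s=0$ as at $s=1$.

For $v\notin S$, the unramified representations $\sym^5(\sigma_v)$ and $\Ad(\sigma'_v)\otimes\sigma_v\otimes\omega_v^2$ are isomorphic by (sI-3). So $h=0$ on $\mathcal L_v$ by \eqref{five}, that is, $R_v=0$. Thus $\Lambda(s)$ is the finite product $\prod_{v\in S}L(s,R_v)$, and Lemma \ref{local} gives
\begin{equation}\label{key}
\sum_{v\in S}m(R_v)=-{\rm ord}_{s=0}\,\Lambda(s)=-{\rm ord}_{s=1}\,\Lambda(s)=0.
\end{equation}
By (sI-2) and (F1), Lemma \ref{pos} applies at every place. Each term on the left is therefore non-negative, hence zero. So $m(R_v)=0$ for all $v$, and Lemma \ref{pos} gives the five pairs.

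Finally, let $\delta$ be $1$ if $\Ad(\pi)\simeq\Ad(\pi')$ and $0$ if not. Expanding \eqref{R} and using (F2), we find
$$
-{\rm ord}_{s=1}\,\Lambda(s)=2(1+\delta)-1-1=2\delta.
$$
So $\delta=0$ by \eqref{key}.
\end{proof}

\begin{corollary}\label{sym}
We have $\sym^5(\sigma_v)\simeq\Ad(\sigma'_v)\otimes\sigma_v\otimes\omega_v^2$ at every place $v$, and $\pi'$ is s-icosahedral relative to $\pi$.
\end{corollary}

\begin{proof}
Each of the five pairs has $t=0$ or $t'=(t-2)^2$. By \eqref{five} the two semisimple representations have the same character, and so are isomorphic. The list of pairs is symmetric, so the same holds with $\pi$ and $\pi'$ exchanged. This gives (sI-3) for $\pi'$, and we already have (sI-1) and (sI-2).
\end{proof}

\section{\bf Proof of part (a) of Theorem A}

If $\pi_v$ were of Steinberg type, $\sigma_v$ would restrict to the standard representation of $\SL(2,\C)$, on which $t$ is unbounded. This contradicts Proposition B. So at each finite place $\sigma_v$ is just a semisimple representation of $W_{F_v}$, and so is $\sigma'_v$.

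Such a representation is determined by its character. Hence $\Q(\pi_f)$ is the field generated by the numbers $\tr\sigma_v(g)$, for $v$ finite and $g\in W_{F_v}$. By Proposition B,
$$
\tr\sigma_v(g)=\pm u\sqrt{\det\sigma_v(g)},\qquad u\in\{0,1,2,\varphi,\varphi^{-1}\}\subset K,
$$
and $\det\sigma_v(g)$ is a value of $\omega_v$. In the other direction, $\Q(\pi_f)$ contains the values of $t$ at finite places, because $2\det(A)=\tr(A)^2-\tr(A^2)$. As $\Ad(\pi)\not\simeq\Ad(\pi')$, we have $t\ne t'$ for some finite $v$ and some $g$, and there $t=\varphi^{\pm2}$. Therefore
\begin{equation}\label{field}
K\ \subset\ \Q(\pi_f)\ \subset\ K\bigl(\sqrt{\omega(x)}\ :\ x\in\A_{F,f}^*\bigr).
\end{equation}
The values of an algebraic idele class character on the finite ideles lie in a number field. So $\Q(\pi_f)\subset\overline\Q$. \qed

\begin{remark}
Each local field of rationality $\Q(\pi_v)$ is a number field, since the group $\omega_v(F_v^*)$ is finitely generated. By \eqref{field}, $\Q(\pi_f)$ is a number field whenever $\omega$ is the square of an algebraic character times a character of finite order.

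In \cite[(3.1)(ii)]{Ra1} it is asserted that $\Q(\pi_f)$ is a number field for every algebraic $\omega$. This is false, so part (a) cannot be read in that sense. Take an odd icosahedral representation of ${\rm Gal}(\overline\Q/\Q)$. Its image is a central product of the binary icosahedral group and a group of scalars \cite[\S1]{W}. Applying $\tau$ on the first factor alone gives a second odd representation. Both are modular \cite{KW}, and base change to an imaginary quadratic field $F$ gives an s-icosahedral $\pi$ with $\omega$ of finite order. Let $\psi$ be an algebraic idele class character of $F$ with $|\psi|=|\cdot|^{1/2}$, and put $\chi=\psi|\cdot|^{-1/2}$. Then $\pi\otimes\chi$ is s-icosahedral, with unitary algebraic central character $\omega\psi^2|\cdot|^{-1}$. If both $\pi_f$ and $(\pi\otimes\chi)_f$ were rational over number fields, a single number field would contain $\sqrt{q_v}$ for almost all $v$ with $\tr\sigma_v({\rm Frob}_v)\ne0$. But infinitely many of these $q_v$ are prime, because $\pi$ is tempered by part (c) and $L(s,\pi\times\pi^\vee)$ has a pole at $s=1$.
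\end{remark}

\section{\bf Proof of parts (b) and (c) of Theorem A}

Suppose $\omega^n=1$. By \eqref{field}, $\Q(\pi_f)$ lies in the field of $10n$-th roots of unity. At an archimedean place $v$, write $\sigma_v|_{\C^*}=\mu\oplus\nu$. The continuous function $t$ takes finitely many values on the connected group $\C^*$, so it is identically $4$, which means that $\mu=\nu$. Then $\mu^{2n}=1$, and connectedness gives $\mu=1$. This proves (b).

For (c), we may take $\pi$ unitary. If $\pi_v$ were not tempered, (F3) would give $t=|g|^{2e}+2+|g|^{-2e}$ on $W_{F_v}$, with $e$ real and non-zero. This is unbounded, contrary to Proposition B. \qed

\section{\bf Proof of part (d) of Theorem A}

Let $\omega=\omega'=1$. Assertion (i) is \eqref{field}. Assertion (iii) follows from Corollary \ref{sym} and from part (b) applied to $\pi'$.

For (ii), let $v$ be finite and $g\in W_{F_v}$, and put $x=\tr\sigma_v(g)$ and $y=\tr\sigma'_v(g)$. Each of the five pairs satisfies $t'=\tau(t)$. Since $x^2=t$ and $y^2=t'$, we get $y=\pm\tau(x)$. The sign is fixed by the trace of the symmetric cube, which is given by the odd polynomial $P(X)=X^3-2X$. At $1,2,\varphi,\varphi^{-1}$ its values are $-1,4,1,-1$. So if $x\ne0$, then $P(x)$ is rational and non-zero, and (sI-2) gives
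$$
P(y)=P(x)=P(\tau(x))\ne P(-\tau(x)).
$$
Hence $y=\tau(x)$, and this also holds when $x=0$. Thus $\sigma'_v\simeq\sigma_v^\tau$ at every finite place, that is, $\pi'_f\simeq\pi_f^\tau$. By (F2) this determines $\pi'$. \qed

\begin{remark}
Supercuspidal components are handled in \cite[\S\S3.4, 6]{Ra1} by the statement that they are always rational over $\Q(\omega_v)$. That statement does not hold in general. For $q_v\equiv-1\pmod5$ there is a tame irreducible parameter whose image is binary dihedral of order $20$; it has trivial determinant, and its traces generate $K$. In the proof above these places are covered by \eqref{key} along with all the others.
\end{remark}

\end{document}
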